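\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}
\newcommand{\covN}{\operatorname{cov}(\mathcal N)}
\newcommand{\nonN}{\operatorname{non}(\mathcal N)}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\LCU}{\mathrm{LCU}}
\newcommand{\COB}{\mathrm{COB}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\RO}{RO}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}

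\title[Distributivity and groupwise density]{Separating distributivity from groupwise density in Cicho\'n's maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two methods for making the distributivity number $\fr h$ small while the groupwise density number $\fr g$ stays large.

As an application, it is consistent relative to ZFC that the ten independent entries of Cicho\'n's diagram, the Martin number for Knaster posets, and $\fr p$, $\fr h$, $\fr g$, $\fr e$, $\fr r$ take sixteen different values. From a measurable cardinal of suitable Mitchell order we also separate $\fr s$, which gives seventeen values, and the gap between $\fr h$ and $\fr g$ can be prescribed.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies $\fr h$ and $\fr g$ in models where many cardinal characteristics are different. In the existing models of this kind, $\fr h$ is kept small by keeping $\fr g$ small, so the two are equal. We show how to separate them. Besides the entries of Cicho\'n's diagram, we consider the following cardinals.

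\begin{definition}
\begin{enumerate}
\item For $1\le k<\omega$, $\fr m_k$ is the least cardinal at which Martin's axiom fails for $k$-Knaster posets. Here $1$-Knaster means ccc, and $\fr m=\fr m_1$.
\item $\fr p$ is the least size of a centered subset of $[\omega]^\omega$ with no pseudo-intersection.
\item $\fr h$ is the least number of dense open subsets of $([\omega]^\omega,\subseteq^*)$ with empty intersection.
\item An open set $\mathcal G\subseteq[\omega]^\omega$ is \emph{groupwise dense} if for every interval partition, some union of infinitely many of its intervals is in $\mathcal G$. The least number of such sets with empty intersection is $\fr g$.
\item $\fr s$ and $\fr r$ are the splitting and the reaping number.
\item A \emph{predictor} is a pair $(D,\pi)$ with $D\in[\omega]^\omega$ and $\pi:\omega^{<\omega}\to\omega$. It \emph{predicts} $x$ if $x(n)=\pi(x\rest n)$ for almost all $n\in D$. The evasion number $\fr e$ is the least size of a set of reals not all predicted by one predictor.
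\end{enumerate}
\end{definition}

ZFC proves $\fr m_k\le\fr m_{k+1}\le\fr p\le\fr h\le\min\{\fr b,\fr s,\fr g\}$; see \cite{Bl10}.

Goldstern, Kellner, Mej\'ia and Shelah \cite[Thm.~7.4]{GKMS1} added
\[\aleph_1<\fr m<\fr p<\fr h=\fr g<\addN\]
to Cicho\'n's maximum, obtaining thirteen values. In \cite{GKMS3} they added $\fr s$ and $\fr r$, with $\fr m_2$ in place of $\fr m$, and obtained fifteen. They also set the goal of separating all the independent entries in the combined diagrams of Cicho\'n and Blass. To our knowledge, fifteen is the largest number of these entries separated so far.

Our main result (Theorem~\ref{main}) implies that the following sixteen values are consistent relative to ZFC:
\begin{multline*}
\aleph_1<\fr m_2<\fr p<\fr h<\fr g<\addN<\covN<\fr b<\fr e<\nonM\\
<\covM<\fr d<\nonN<\cofN<\fr r<\fr c.
\end{multline*}
They can be $\aleph_1,\dots,\aleph_{16}$. In this model $\fr s=\fr g=\fr h^+$. Using a measurable cardinal of Mitchell order $\fr h$, we can give $\fr g$ any prescribed regular value above $\fr h$ and get $\fr g<\fr s<\addN$, so there are seventeen values. Under the same hypothesis, $\fr h<\fr g$ can be added to every version of the theorem of \cite{GKMS1}, including the one with $\fr m>\aleph_1$ (Theorem~\ref{mainm}). We do not reach the full goal of \cite{GKMS3}: the cardinals $\fr a$, $\fr u$ and $\fr i$ are not treated.

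The paper is organized as follows.\smallskip

\noindent\textbf{S.~\ref{sec:pre}: Preliminaries.} We collect the results that we quote, and adapt the submodel method to six pairs of characteristics.\smallskip

\noindent\textbf{S.~\ref{sec:g}: $\fr g$.} Groupwise dense sets reflect along chains of models of length less than $\fr b$. This gives a lower bound for $\fr g$ that need not hold for $\fr h$.\smallskip

\noindent\textbf{S.~\ref{sec:init}: The initial forcing.} We build an iteration with many automorphisms that separates the left hand side, including $\fr s$ and $\fr e$.\smallskip

\noindent\textbf{S.~\ref{sec:sing}: $\fr h$, by changing a cofinality.} Singularizing a cardinal below the continuum lowers $\fr h$ without adding reals.\smallskip

\noindent\textbf{S.~\ref{sec:twist}: $\fr h$, without large cardinals.} We take a direct limit of Boolean algebras along generically chosen automorphisms.\smallskip

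\noindent\textbf{S.~\ref{sec:main}: The main theorems.} We assemble the pieces and list what remains open.\smallskip

\noindent\emph{Notation.} As in \cite{GKMS1}, $\lambda_{\fr x}$ is the value we intend to give to $\fr x$. A name for a real is identified with its countable array of Boolean values. For a generic filter $G$, the evaluation of $\dot x$ is $\dot x[G]$.

\section{Preliminaries}\label{sec:pre}

\subsection{Strong witnesses}

We use six Borel relations $R_i$, with bounding and dominating numbers $(\fr b_i,\fr d_i)$:
\[
\begin{array}{c|l|c}
i& xR_iy&(\fr b_i,\fr d_i)\\\hline
0&x\text{ does not split the infinite set }y&(\fr s,\fr r)\\
1&\text{the slalom }y\text{ captures }x&(\addN,\cofN)\\
2&y\text{ is not in the null set coded by }x&(\covN,\nonN)\\
3&x\le^*y&(\fr b,\fr d)\\
4&y\text{ predicts }x&(\fr e,\fr{pr})\\
5&x\text{ and }y\text{ are eventually different}&(\nonM,\covM)
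\end{array}
\]

\begin{definition}[\cite{GKS,GKMS2}]
Let $B$ be a ccc forcing and $\lambda$ regular.
\begin{itemize}
\item Names $(\dot x_\zeta)_{\zeta<\lambda}$ witness $\LCU_i(\lambda)$ if for each name $\dot y$ we have $\Vdash\neg\,\dot x_\zeta R_i\dot y$ for all large enough $\zeta<\lambda$.
\item Names $(\dot y_s)_{s\in S}$ witness $\COB_i(\lambda,\mu)$ if $S$ is ${<}\lambda$-directed, $|S|\le\mu$, and for each name $\dot x$ there is an $s$ with $\Vdash\dot xR_i\dot y_t$ for all $t\ge s$.
\end{itemize}
\end{definition}

These are the \emph{strong witnesses}. The first forces $\fr b_i\le\lambda\le\fr d_i$, and the second forces $\lambda\le\fr b_i$ and $\fr d_i\le\mu$. For $i=1,2$ we follow \cite[\S2]{GKMS2} and allow $\LCU_i$ to refer to the usual auxiliary Borel relation, which has the same consequence.

\begin{fact}[\cite{JS,Br91,Ka}; see {\cite[\S1]{GKS}}]\label{good}
Let $\theta\le\theta'$ be uncountable regular. Consider a finite support ccc iteration that begins with $\theta'$ Cohen reals, and let $i\in\{1,2,5\}$. Suppose each iterand has size ${<}\theta$, or is $\sigma$-centered (allowed for $i=1,2$), or is a subalgebra of random forcing (allowed for $i=1$). Then for every regular $\lambda\in[\theta,\theta']$, the first $\lambda$ Cohen reals witness $\LCU_i(\lambda)$.
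\end{fact}

The next fact lists what we use from \cite{GKMS1}. We call $\fr p$ and the Martin numbers \emph{$\fr m$-like}.

\begin{fact}\label{old}
Let $\kappa$ be uncountable regular.
\begin{enumerate}
\item[(a)] \textup{(Lem.~3.4, Cor.~3.5)} For $\fr m$-like $\fr x$, the value $\min\{\fr x,\kappa\}$ is unchanged by extensions with no new ${<}\kappa$-sequences. It is also unchanged by passing from a ccc poset $P$ to $P\cap N$, for a ${<}\kappa$-closed elementary submodel $N\ni P$.
\item[(b)] \textup{(Lem.~3.1, 3.2)} Strong witnesses pass to complete subforcings that contain them. Those with parameters ${\ge}\kappa$ survive $\kappa$-cc extensions with no new reals.
\item[(c)] \textup{(Lem.~6.1, due to Blass \cite{Bl89})} If the reals are the union of a strictly increasing $\kappa$-chain of the sets of reals of inner models, then $\fr g\le\kappa$.
\item[(d)] \textup{(Lem.~7.3)} If $\kappa^{<\kappa}=\kappa$ and a ccc poset $P$ forces $\kappa\le\fr p=\fr h=\lambda$, then $P\times\kappa^{<\kappa}$ forces $\fr p=\kappa$ and $\fr h=\lambda$.
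\item[(e)] \textup{(Lem.~4.4)} Adding $\kappa$ Cohen reals, followed by a $(\kappa,l+1)$-Knaster poset, forces $\fr m_l\le\kappa$. Here $l\ge2$, or $l=1$ and $\kappa=\aleph_1$.
\end{enumerate}
\end{fact}

\subsection{Intersecting with submodels}

\begin{assumption}\label{asm}
GCH holds, $1\le k<\omega$, and
\begin{multline*}
\aleph_1\le\lambda_{\fr m}\le\lambda_{\fr p}\le\lambda_{\fr h}\le\lambda_{\fr g}\le\lambda_{\fr s}\le\lambda_{\addN}\le\lambda_{\covN}\le\lambda_{\fr b}\le\lambda_{\fr e}\le\lambda_{\nonM}\\
\le\lambda_{\covM}\le\lambda_{\fr d}\le\lambda_{\nonN}\le\lambda_{\cofN}\le\lambda_{\fr r}\le\lambda_{\fr c}.
\end{multline*}
All are regular except possibly $\lambda_{\fr c}$, and $\lambda_{\fr c}^{<\lambda_{\fr s}}=\lambda_{\fr c}$. We put $\lambda_{\fr{pr}}=\lambda_{\covM}$.
\end{assumption}

Let $\sigma_{11}=\lambda_{\fr c}^+$ and $\sigma_{n-1}=\sigma_n^+$ for $0\le n\le11$. Put $\theta_\infty=\sigma_{-1}$, and for $i\le5$ put
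\[
\theta_i=\sigma_{10-2i},\quad \theta_i^-=\sigma_{11-2i},\quad
\ell_{10-2i}=\lambda_{\fr d_i},\quad \ell_{11-2i}=\lambda_{\fr b_i}.
\]
The following lemma is the method of \cite{GKMS2}. We include the proof because we apply it to several algebras at once. An \emph{$R_i$-bound} of a set $X$ of names is a name $\dot y$ with $\Vdash\dot xR_i\dot y$ for all $\dot x\in X$.

\begin{lemma}\label{sub}
Any given set belongs to a ${<}\lambda_{\fr s}$-closed elementary submodel $N^*$ of a large $H(\Omega)$, with $|N^*|=\lambda_{\fr c}\subseteq N^*$, such that the following holds for each $i\le5$ and each ccc complete Boolean algebra $B\in N^*$.
\begin{enumerate}
\item[(a)] Suppose the initial segments of $(\dot x_\zeta)_{\zeta<\theta_\infty}\in N^*$ witness $\LCU_i(\lambda)$ for all regular $\lambda\in[\theta_i,\theta_\infty]$. Then subsequences witness $\LCU_i(\lambda_{\fr b_i})$ and $\LCU_i(\lambda_{\fr d_i})$ for $B\cap N^*$.
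\item[(b)] Suppose $\mathcal Y\in N^*$ is a set of $B$-names that contains an $R_i$-bound for each set of fewer than $\theta_i$ many $B$-names. Then names from $\mathcal Y$ witness $\COB_i(\lambda_{\fr b_i},\lambda_{\fr d_i})$ for $B\cap N^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a well-order to $H(\Omega)$, so that intersections of elementary submodels are elementary. All models below contain the given set and the sequences of $\lambda$'s and $\sigma$'s.

For $n=0,\dots,11$ choose an increasing chain $(N_{n,\alpha})_{\alpha<\ell_n}$ of ${<}\sigma_n$-closed elementary submodels of size $\sigma_n$. Each $N_{n,\alpha}$ has the earlier chains and $(N_{n,\beta})_{\beta<\alpha}$ as elements. Let $N_n$ be the union of the chain. Let $N_{12}\supseteq\lambda_{\fr c}$ be ${<}\lambda_{\fr s}$-closed, of size $\lambda_{\fr c}$, with all the chains as elements. Put $N^*=\bigcap_{n\le12}N_n$. It is ${<}\lambda_{\fr s}$-closed. So $B\cap N^*$ is a complete subalgebra, and its names for reals are the $B$-names for reals in $N^*$. Let $m=10-2i$.

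(a) Let $n\in\{m,m+1\}$. The ordinals $\delta_\alpha=N_{n,\alpha}\cap\sigma_{n-1}$ lie in the earlier models, which include $\sigma_{n-1}$. They also lie in $N_n$ and in the later models. So they are cofinal in $N^*\cap\sigma_{n-1}$. As $\sigma_{n-1}\ge\theta_i$, elementarity shows that $(\dot x_{\delta_\alpha})_{\alpha<\ell_n}$ witnesses $\LCU_i(\ell_n)$.

(b) The product $S=\prod_{n\le m+1}\ell_n$ is ${<}\ell_{m+1}$-directed and has size $\ell_m$. For $s\in S$ let $X_s=\bigcap_{n\le m+1}N_{n,s(n)}$, a set of size less than $\theta_i$. It belongs to $N_n$ by closure if $n\le m$, and by definability if $n>m$. So some $\dot y_s\in\mathcal Y\cap N^*$ bounds all the $B$-names in $X_s$. Each name in $N^*$ lies in $X_s$ for a cone of $s$.
\end{proof}

\subsection{History}

Cicho\'n's maximum was first forced in \cite{GKS}, using the ultrafilter limits of \cite{GMS}. The large cardinals were removed in \cite{GKMS2}. Yamazoe \cite{Ya} added $\fr e$, and characteristics outside the Blass diagram have been added since, for example in \cite{CRS,CGMY}. The inequality $\fr h<\fr g$ by itself is old. It holds in the Miller model (see \cite{Bl10}), and Mildenberger and Shelah \cite{MS07} forced $\aleph_2\le\fr b<\fr g$ with a ccc poset. In those models $\fr b$ is below $\fr g$, whereas we need $\fr h<\fr g<\fr b$.

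Section~\ref{sec:init} combines known ideas, which are credited there. The new steps are in Sections~\ref{sec:g}, \ref{sec:sing} and~\ref{sec:twist}.

\section{Dealing with \texorpdfstring{$\fr g$}{g}}\label{sec:g}

\begin{lemma}\label{glem}
Let $\kappa\le\theta$ be uncountable regular cardinals with $\kappa<\fr b$. Let $(W_\alpha)_{\alpha<\kappa}$ be an increasing chain of inner models such that every real lies in some $W_\alpha$. Suppose that, for each $\alpha$, $W_\alpha\models\fr p\ge\theta$ and the universe is a $\theta$-cc extension of $W_\alpha$. Then $\fr g\ge\kappa$ and $\fr s\ge\kappa$.
\end{lemma}

\begin{proof}
Let $T_\alpha=[\omega]^\omega\cap W_\alpha$, ordered by $\subseteq^*$. We first show:
\begin{equation}\label{dist}
\text{Fewer than $\theta$ dense open subsets of $T_\alpha$ have a common element.}
\end{equation}
The dense sets need not lie in $W_\alpha$. The argument is that of Easton's lemma. Work in $W_\alpha$, where $T_\alpha$ is ${<}\theta$-closed, and let $\dot D$ be a name for a dense open subset. Below any given element, build a decreasing sequence $(a_\iota)$ and an antichain $(p_\iota)$ with $p_\iota\Vdash a_\iota\in\dot D$, until the antichain is maximal. This takes fewer than $\theta$ steps. A lower bound of the $a_\iota$ is then forced into $\dot D$ by every condition. Repeating this for fewer than $\theta$ names proves \eqref{dist}.

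Fewer than $\kappa$ reals lie in a single $W_\alpha$, so \eqref{dist} gives a set split by none of them. Hence $\fr s\ge\kappa$.

Now let $\mathcal G$ be groupwise dense. We claim that for some $\alpha$, every interval partition has infinitely many intervals inside a single member of $\mathcal G\cap W_\alpha$. Otherwise choose a counterexample $\Pi_\alpha$ for each $\alpha<\kappa$. Since $\kappa<\fr b$, there is a partition $\Pi$ such that, for each $\alpha$, almost every interval of $\Pi$ includes an interval of $\Pi_\alpha$. Some $a\in\mathcal G$ is a union of infinitely many intervals of $\Pi$, and $a$ lies in some $W_\alpha$. This contradicts the choice of $\Pi_\alpha$.

For this $\alpha$ and every $\beta\ge\alpha$, the set $\mathcal G\cap T_\beta$ is dense open in $T_\beta$. Indeed, given $x\in T_\beta$, take a partition all of whose intervals meet $x$. The claim gives $a\in\mathcal G\cap W_\alpha$ with $a\cap x$ infinite, and $a\cap x\in\mathcal G\cap T_\beta$.

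Given fewer than $\kappa$ groupwise dense sets, one $\beta$ works for all of them, and \eqref{dist} applies.
\end{proof}

\section{The initial forcing}\label{sec:init}

We work under Assumption~\ref{asm} and build two versions of one iteration. In the \emph{plain} version, $\kappa=0$. In the \emph{layered} version, $\xi=\lambda_{\fr h}$ and $\kappa=\xi^+=\lambda_{\fr s}$.

The use of automorphisms to keep $\fr s$ small, and of products over orbits, comes from \cite{GKMS3}. Ultrafilter limits come from \cite{GMS}, and their use over a model of GCH from \cite{GKS}. The argument with nested limits for $\fr e$ is Yamazoe's \cite{Ya}.

\subsection{The iterands}

Let $S_1,S_2,S_3$ be localization, random and Hechler forcing.

The poset $S_4$ is the prediction forcing of \cite{BS}. Its conditions are triples $(d,\pi,F)$, where $d\in2^{<\omega}$, $\pi$ is a finite partial function from $\omega^{<|d|}$ to $\omega$, and $F\subseteq\omega^\omega$ is finite with the restrictions $f\rest|d|$ pairwise distinct. We put $(d',\pi',F')\le(d,\pi,F)$ if all three components grow, and $\pi'(f\rest m)=f(m)$ whenever $f\in F$, $|d|\le m<|d'|$ and $d'(m)=1$. The \emph{label} of the condition is $(d,\pi,\{f\rest|d|:f\in F\})$. Finitely many conditions with the same label have a common extension: unite the sets $F$ and pad $d$ with zeros.

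The poset $S_5$ is eventually different forcing. Its conditions are $(s,l,\varphi)$ with $s\in\omega^{<\omega}$ and $\varphi:\omega\to[\omega]^{\le l}$. An extension enlarges $s$, $l$ and each $\varphi(m)$, and the new values of the stem avoid the old $\varphi$. The label is $(s,l)$.

Each $S_i$ adds an $R_i$-bound for the ground model reals and is $\sigma$-$l$-linked for all $l$. The posets $S_3,S_4,S_5$ are $\sigma$-centered.

Let $D$ be a nonprincipal ultrafilter on $\omega$, and let $\bar q=(q_n)$ be a sequence of conditions with a common label. We define $\lim_D\bar q$.

In $S_5$, if $q_n=(s,l,\varphi_n)$, the limit is $(s,l,\varphi)$, where $v\in\varphi(m)$ iff $v\in\varphi_n(m)$ for $D$-almost all $n$. It has the same label.

In $S_4$, write $q_n=(d,\pi,\{f^n_j:j<l\})$ with $f^n_j\rest|d|$ independent of $n$. Call $j$ \emph{convergent} if for each $m$, $f^n_j\rest m$ is constant for $D$-almost all $n$. In that case let $f_j$ be the limit function. Otherwise let $m_j$ be the least $m$ where this fails. Let $d^*$ be the shortest padding of $d$ by zeros whose length is at least every $m_j$. The limit is $(d^*,\pi,\{f_j:j\text{ convergent}\})$.

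\begin{lemma}\label{lim}
Suppose $q$ extends the limit of one sequence in $S_4$, or the limits of finitely many sequences in $S_5$. Then for $D$-almost all $n$, $q$ and the $n$-th terms have a common extension. It lies in every transitive model of ZFC containing these conditions.
\end{lemma}

\begin{proof}
In $S_5$, for $D$-almost all $n$ the relevant part of the stem of $q$ avoids each $\varphi_n$. Keep this stem and unite the side conditions.

In $S_4$, let $q=(d',\pi',F')$. For $D$-almost all $n$, we have $f^n_j\rest|d'|=f_j\rest|d'|$ for convergent $j$, and for the other $j$ no element of $\dom\pi'$ extends $f^n_j\rest m_j$. For the latter $j$ and $|d^*|\le m<|d'|$, extend $\pi'$ by $f^n_j\rest m\mapsto f^n_j(m)$. There is no conflict, because the $f^n_j\rest|d|$ are distinct. Now add the $f^n_j$ to $F'$ and pad $d'$ with zeros.
\end{proof}

\subsection{The iteration}

For $\zeta<\theta_\infty$ let $H_\zeta=\mathrm{Sym}(\omega)^\omega$. In the layered version, let $E$ be an abelian group of size $\xi$, and let $\Gamma$ be the group of functions $t:\kappa\to E$ that are nonzero at fewer than $\xi$ points. In the plain version $\Gamma$ is trivial. Put
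\[K=\Bigl(\bigoplus_{\zeta<\theta_\infty}H_\zeta\Bigr)\times\Gamma.\]
The coordinates of $K$ form the disjoint union of $\theta_\infty$ and $\kappa$. We call the coordinates in $\kappa$ \emph{layers}.

For a set $Y$ of coordinates, let $K_Y$ be the subgroup of elements that are trivial outside $Y$. We call $Y$ a \emph{support} of an object if the object is fixed by all elements that are trivial on $Y$. We call $Y$ \emph{admissible} if $|Y|<\theta_0$ and, in the layered version, its layers are bounded in $\kappa$. In that case $|K_Y|<\theta_0$.

We define a finite support ccc iteration $(P_\gamma,Q_\gamma)$ of length $\delta=\theta_\infty+\theta_\infty$, with limit $P$. A condition is a finite function $p$ with $p(\gamma)$ in a set $I_\gamma$ of names. For $\gamma>\theta_\infty$, the group $K$ acts on $P_\gamma$ by automorphisms, coherently in $\gamma$, and each condition has an admissible support. By the ccc, each element of $\RO(P_\gamma)$ and each name for a real then has an admissible support, and so an orbit of size ${<}\theta_0$. There are three kinds of stages.

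\emph{Cohen stages.} Stage $\zeta<\theta_\infty$ is $\omega^{<\omega}$ and adds $x_\zeta$. An element $(h_n)_n$ of $H_\zeta$ acts by applying $h_n$ to the $n$-th entry. Stage $\theta_\infty$ is the finite support product adding Cohen reals $y_{\alpha,j}\in2^\omega$ for $\alpha<\kappa$ and $j\in E$. The group $\Gamma$ permutes them by $t\dot y_{\alpha,j}=\dot y_{\alpha,j+t(\alpha)}$. These stages count as type $0$.

\emph{Other stages of type $0$.} We are given a $P_\gamma$-name $\dot R$ for a preorder on some $\nu<\theta_0$, with an admissible support $Y$. Either $\dot R$ is forced to be $\sigma$-centered, or $\nu<\lambda_{\fr m}$ and it is forced to be $(k+1)$-Knaster. Let $Q_\gamma$ be the finite support product of the $g\dot R$ for $g\in K_Y$. So $I_\gamma$ is the set of finite partial functions from $K_Y$ to $\nu$. An element $g'\in K$ acts by moving the factor $g$ to the factor $(g'\rest Y)g$. The factor at the identity adds a generic filter for $\dot R$, whose name has support $Y$.

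\emph{Stages of type $i\in\{1,\dots,5\}$.} We are given a $K$-invariant complete subalgebra $A_\gamma$ of $\RO(P_\gamma)$ of size ${\le}\theta_i^-$. Let $Q_\gamma$ be $S_i$ as computed in $V^{A_\gamma}$, and let $I_\gamma$ be the set of $A_\gamma$-names for its conditions. The group $K$ acts on $I_\gamma$, and it fixes the name of the generic real.

At a stage of type $i\le5$ we have $|I_\gamma|<\theta_i$. A name in $I_\gamma$ \emph{has a label} if the trivial condition decides its label. Densely many $p$ have labels at all their coordinates of types $4$ and $5$.

By bookkeeping, every eligible $\dot R$ is used cofinally often. Also, for $1\le i\le 5$, every set of fewer than $\theta_i$ names for reals consists of $A_\gamma$-names for some $\gamma$ of type $i$. For types $4$ and $5$ we impose one more closure condition on $A_\gamma$, which we now describe.

\subsection{Limits of conditions}

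Let $\chi=\theta_4^-$, and let $\mathbb A$ add $\theta_\infty$ Cohen subsets of $\chi$. This poset is $\chi^+$-cc and adds no ${<}\chi$-sequences, so it does not change $\RO(P_\gamma)$. In $V^{\mathbb A}$, the theorem of \cite{EK} gives $\chi$ many functions $h:\delta\to\chi$, the \emph{guardrails}, such that every countable partial function from $\delta$ to $\chi$ is included in one of them.

A \emph{pattern} at $\gamma$ is
\begin{itemize}
\item a constant $\omega$-sequence in $I_\gamma$, for types ${\le}3$;
\item an $\omega$-sequence in $I_\gamma$ with a common label, for type $4$;
\item a label, for type $5$.
\end{itemize}
There are at most $\chi$ patterns at $\gamma$, so we may read $h(\gamma)$ as a pattern.

A sequence $\bar p=(p_n)$ of conditions \emph{follows} $h$ if the domains form a $\Delta$-system and, for each $\gamma\in\dom p_n$, the name $p_n(\gamma)$ is the $n$-th term of $h(\gamma)$ (types ${\le}4$) or has the label $h(\gamma)$ (type $5$). Since the guardrail fixes the whole sequence at a stage of type $4$, Lemma~\ref{lim} is needed there for only one sequence.

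Along with the iteration we define, in $V^{\mathbb A}$, $P_\gamma$-names $\dot D^h_\gamma$ for nonprincipal ultrafilters, increasing in $\gamma$. The closure condition is:
\begin{quote}
If $\gamma$ has type $4$ or $5$, $h$ is a guardrail, and $\bar q$ is a sequence in $I_\gamma$ with a common label, then $\lim_{\dot D^h_\gamma}\bar q\in I_\gamma$.
\end{quote}
This can be arranged in $V$. The names $\dot D^h_\gamma$ depend only on the earlier stages, and by the $\chi^+$-cc each $\bar q$ has at most $\chi$ possible limit names. So we can close any set of size $\theta_i^-$ in $\omega_1$ steps under these names, under $K$, and under countable Boolean operations.

If $\bar p$ follows $h$, let $\lim\bar p$ be the following condition. Its domain is the root. Its value is the constant value at types ${\le}3$, and the $\dot D^h_\gamma$-limit at types $4$ and $5$. The limit of a constant sequence is its value.

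\begin{lemma}\label{uf}
The names $\dot D^h_\gamma$ can be chosen so that, whenever $\bar p$ is a sequence in $P_\gamma$ that follows $h$,
\[\lim\bar p\Vdash\{n:p_n\in\dot G\}\in\dot D^h_\gamma.\]
\end{lemma}

\begin{proof}
At a successor $\gamma+1$, consider the sequences $\bar q$ in $I_\gamma$ allowed by $h(\gamma)$ whose limit lies in the generic filter $G(\gamma)$. Add the corresponding sets $\{n:q_n\in G(\gamma)\}$ to $D^h_\gamma$. By Lemma~\ref{lim} and density, the result generates a proper filter. Extend it to an ultrafilter. This handles the $\bar p$ with $\gamma$ in the root. For the other $\bar p$, the coordinate $\gamma$ affects at most one $n$.

At a limit $\gamma$, it suffices to show that the earlier ultrafilters and the required sets have the finite intersection property. Let $r$ extend $\lim\bar p^0,\dots,\lim\bar p^{l-1}$, and let $\dot X$ name a member of an earlier ultrafilter. Take $\gamma'<\gamma$ above $\dom r$ and above the stage of $\dot X$. By induction there are $n$ and $r'\le r$ in $P_{\gamma'}$ such that $r'\Vdash n\in\dot X$ and $r'\le p^j_n\rest\gamma'$ for all $j<l$. At each coordinate ${\ge}\gamma'$, the conditions $p^j_n$ that mention it are equal there, or have the same label of type $5$. So $r'$ and the $p^j_n$ have a common extension.
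\end{proof}

\subsection{What the iteration forces}

Let $B=\RO(P)$. In the layered version, let $B_\alpha$, for $\alpha<\kappa$, be the complete subalgebra of elements fixed by all $t\in\Gamma$ with $t\rest\alpha=0$. Supports are admissible, so $B=\bigcup_{\alpha<\kappa}B_\alpha$.

\begin{lemma}\label{init}
\begin{enumerate}
\item[(a)] For $i\le5$ and regular $\lambda\in[\theta_i,\theta_\infty]$, reals read off from $(\dot x_\zeta)_{\zeta<\lambda}$ witness $\LCU_i(\lambda)$.
\item[(b)] For $1\le i\le5$, each set of fewer than $\theta_i$ names has an $R_i$-bound fixed by $K$.
\item[(c)] In the plain version, $B$ forces $\fr p\ge\theta_0$. In the layered version, each $B_\alpha$ forces $\fr p\ge\theta_0$, and so $B$ forces $\fr p\ge\kappa$.
\item[(d)] $B$ forces $\fr m_k=\aleph_1$ and $\fr m_{k+1}=\lambda_{\fr m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $i=1,2,5$, use Fact~\ref{good}.

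\emph{The case $i=0$.} Let $\dot y$ name an infinite set, with admissible support $Y$, and let $\zeta\notin Y$. We show that $\{n:x_\zeta(n)\text{ is even}\}$ is forced to split $\dot y$. Otherwise some $p$ forces $\dot y\subseteq^*\{n:\dot x_\zeta(n)\in U\}$, where $U$ is the set of even or the set of odd numbers. Partition $\omega$ into infinite sets $U_l$, and take pairwise eventually different functions $f_\iota$ for $\iota<\omega_1$. There are $g_\iota\in H_\zeta$ that map the name $\{n:\dot x_\zeta(n)\in U\}$ to $\{n:\dot x_\zeta(n)\in U_{f_\iota(n)}\}$. These sets are pairwise almost disjoint, and $g_\iota\dot y=\dot y$. So the conditions $g_\iota p$ form an uncountable antichain, a contradiction.

\emph{The cases $i=3,4$.} Suppose a name $\dot y$ refutes $\LCU_i(\lambda)$. Then for $\lambda$ many $\zeta$, some $p_\zeta$ forces that $\dot x_\zeta R_i\dot y$ holds with no exceptions from a fixed $m_0$ on. After extending and thinning out, we may assume:
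\begin{itemize}
\item the $p_\zeta$ have labels, and their domains form a $\Delta$-system;
\item $\zeta$ is not in the root, and $p_\zeta(\zeta)$ is a fixed $s$ with $|s|\ge m_0$;
\item on the root, the $p_\zeta$ agree at types ${\le}i$ and have equal labels at types ${>}i$.
\end{itemize}
We get a contradiction in $V^{\mathbb A}$.

For $i=3$, choose distinct $\zeta_n$, and let $p'_n$ be $p_{\zeta_n}$ with $s$ extended to $s^\frown n$. This sequence follows some guardrail. Its limit forces $p'_n\in\dot G$ for infinitely many $n$. So it forces $\dot y(|s|)\ge n$ for infinitely many $n$, which is absurd.

For $i=4$, write $\dot y=(\dot D,\dot\pi)$. Choose distinct $\zeta_\tau$ for nonempty $\tau\in\omega^{<\omega}$, and let $p'_\tau$ be $p_{\zeta_\tau}$ with $s$ extended to $s^\frown\tau$. One guardrail $h$, with constant patterns at types ${\le}4$, matches all the $p'_\tau$. For $l\ge1$ define
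\[q^l_\tau=p'_\tau\quad(|\tau|=l),\qquad q^l_\tau=\lim\,(q^l_{\tau^\frown n})_n\quad(|\tau|<l).\]
Limits in $S_5$ keep their labels, so all these sequences follow $h$. If $q^l_\tau$ is in the generic filter and $|\tau|<l$, then so are infinitely many $q^l_{\tau^\frown n}$. Hence, for each $j<l$, the condition $q^l_\emptyset$ forces that there are two conditions $p'_\tau,p'_{\tau'}\in\dot G$ whose Cohen reals first differ at $|s|+j$. The function $\dot\pi$ cannot predict both there. So
\[q^l_\emptyset\Vdash\dot D\cap[\,|s|,|s|+l)=\emptyset.\]
The sequence $(q^l_\emptyset)_{l\ge1}$ also follows $h$. Its limit forces that $\dot D$ is finite, a contradiction.

(b) Use the generic real of a suitable stage of type $i$.

(c) The Mathias--Prikry poset of a centered family of size ${<}\theta_0$ is $\sigma$-centered and has size ${<}\theta_0$. In the plain version its name is eligible at a stage of type $0$. If the family has a $B_\alpha$-name, then the poset has an admissible support with no layer ${\ge}\alpha$. The factor at the identity then adds a pseudo-intersection with a $B_\alpha$-name.

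(d) Each iterand is $(k+1)$-Knaster and is $(\lambda_{\fr m},l)$-Knaster for all $l$. The same therefore holds for the tails of the iteration, and Fact~\ref{old}(e) gives the upper bounds.

For the lower bound, it suffices to consider $(k+1)$-Knaster posets of size ${<}\lambda_{\fr m}$ in $V^B$. Such a poset, together with fewer than $\lambda_{\fr m}$ dense sets, appears at some stage. It is $(k+1)$-Knaster from that stage on, because this property passes down through $(k+1)$-Knaster extensions. Its name involves fewer than $\lambda_{\fr m}$ Boolean values, so it has an admissible support. Hence it is used at a later stage.
\end{proof}

Take $N^*$ from Lemma~\ref{sub}, containing the whole construction. Put $B^*=B\cap N^*$ and $B^*_\alpha=B_\alpha\cap N^*$. Lemmas~\ref{sub} and~\ref{init} and Fact~\ref{old}(a) give the following.

\begin{corollary}\label{star}
The algebra $B^*$ is ccc. It forces $\fr c=\lambda_{\fr c}$, $\fr p\ge\lambda_{\fr s}$, $\min\{\fr m_k,\lambda_{\fr s}\}=\aleph_1$ and $\min\{\fr m_{k+1},\lambda_{\fr s}\}=\lambda_{\fr m}$. It has $\Gamma$-fixed witnesses for
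\begin{itemize}
\item $\LCU_i(\lambda_{\fr b_i})$ and $\LCU_i(\lambda_{\fr d_i})$, for $i\le5$;
\item $\COB_i(\lambda_{\fr b_i},\lambda_{\fr d_i})$, for $1\le i\le5$.
\end{itemize}
In the plain version, $B^*$ also satisfies $\COB_0(\lambda_{\fr s},\lambda_{\fr r})$. In the layered version, $B^*=\bigcup_{\alpha<\kappa}B^*_\alpha$, and each $B^*_\alpha$ satisfies $\COB_0(\lambda_{\fr s},\lambda_{\fr r})$ and forces $\fr p\ge\kappa$.
\end{corollary}

\section{Dealing with \texorpdfstring{$\fr h$}{h} by changing a cofinality}\label{sec:sing}

Mildenberger \cite{Mi}, and Mildenberger and Shelah \cite{MS00}, used changes of cofinality to alter other characteristics without adding reals. The next lemma does this for $\fr h$. It is closely related to Brendle's work on base matrices of height greater than $\fr h$ \cite{Br22}.

\begin{lemma}\label{hlem}
Let $W\subseteq W'$ be transitive models of ZFC with the same reals. Let $\Theta$ be regular in $W$, with $\fr h^W<\Theta\le\fr c^W$. Then $\fr h^{W'}\le\cf^{W'}(\Theta)$.
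\end{lemma}

\begin{proof}
Work in $W$. By \cite{BPS} there are almost disjoint families $\mathcal A_\alpha$, $\alpha<\fr h$, whose union is dense in $[\omega]^\omega$. For each $A$ in the union, choose almost disjoint infinite sets $A_\gamma\subseteq A$ for $\gamma<\Theta$. For infinite $a$ put
\[\rho(a)=\sup\{\gamma+1:a\subseteq^*A_\gamma\text{ for some }A\}.\]
Each $\mathcal A_\alpha$ contributes at most one $\gamma$, so $\rho(a)<\Theta$. The sets $\{a:\rho(a)>\gamma\}$ are dense open, in $W'$ as well. Any cofinal collection of them has empty intersection.
\end{proof}

\begin{definition}
Let $\aleph_1<\lambda_{\fr h}<\lambda_{\fr g}$ be regular. A poset is a \emph{singularizer} if it preserves cardinals, keeps $\lambda_{\fr g}$ regular, adds no ${<}\lambda_{\fr h}$-sequences of ordinals, and forces $\cf(\Theta)=\lambda_{\fr h}$ for some regular $\Theta>\lambda_{\fr g}$.
\end{definition}

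Suppose GCH holds and $\Theta>\lambda_{\fr g}$ is measurable of Mitchell order $\lambda_{\fr h}$. Gitik \cite[\S3]{Gi} (see also \cite{HK}) gives a preparatory extension, which may be started above $\lambda_{\fr g}$, with the following property. In it $\Theta$ is inaccessible, and some $\Theta^+$-cc poset adds no bounded subsets of $\Theta$ and forces $\cf(\Theta)=\lambda_{\fr h}$.

This poset is a singularizer. Indeed, a set of fewer than $\lambda_{\fr h}$ ordinals is covered by a ground model set of size $\Theta$, so it is coded by a bounded subset of $\Theta$. We will use GCH only below $\lambda_{\fr g}$ and above the size of the singularizer, so the preparation does no harm.

\begin{lemma}\label{box}
Assume GCH. Let $\aleph_1\le\lambda_{\fr p}\le\lambda_{\fr h}\le\lambda_{\fr g}\le\theta$ be regular, and let $\mu=\mu^{<\theta}\ge\theta$. Let $P$ be a ccc poset that forces $\fr p\ge\theta$ and $\fr c>\mu$. Fix finitely many strong witnesses for $P$ with parameters in $[\theta,\mu]$, including one for $\fr b\ge\theta$.

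Suppose that $Q$ is a singularizer of size ${<}\theta$, or that $\lambda_{\fr h}=\lambda_{\fr g}$ and $Q$ is trivial. Then $P$ has a complete subforcing $P'$ such that $P'\times Q\times\lambda_{\fr p}^{<\lambda_{\fr p}}$ preserves cardinals and forces
\[\fr p=\lambda_{\fr p},\qquad\fr h=\lambda_{\fr h},\qquad\fr g=\lambda_{\fr g},\qquad\fr c=\mu.\]
It keeps the strong witnesses, and it keeps $\min\{\fr x,\lambda_{\fr p}\}$ for $\fr m$-like $\fr x$.
\end{lemma}

\begin{proof}
We begin as in \cite[Lem.~6.3]{GKMS1}. Take an increasing chain $(M_\alpha)_{\alpha<\lambda_{\fr g}}$ of ${<}\theta$-closed elementary submodels of size $\mu$. Let $M_0$ include $\mu$ and all the names in the strong witnesses. Let $M_{\alpha+1}$ contain a name for a real outside $V^{P\cap M_\alpha}$. Put $P'=P\cap\bigcup_\alpha M_\alpha$, $W=V^{P'}$ and $W_\alpha=V^{P\cap M_\alpha}$. By Fact~\ref{old}(a)--(c), each $W_\alpha$ satisfies $\fr p\ge\theta$, and $W$ has the strong witnesses and satisfies $\fr p=\fr h=\fr g=\lambda_{\fr g}$ and $\fr c=\mu$.

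Suppose $Q$ is a singularizer. It adds no $\omega_1$-sequences, so $P'$ remains ccc in $V^Q$. Hence $W^Q$ has no new ${<}\lambda_{\fr h}$-sequences over $W$, and it satisfies $\fr p\ge\lambda_{\fr h}$. Since $\lambda_{\fr g}<\Theta\le|Q|<\mu$, Lemma~\ref{hlem} gives $\fr h\le\lambda_{\fr h}$ in $W^Q$.

In both cases, then, $W^Q\models\fr p=\fr h=\lambda_{\fr h}$. By Fact~\ref{old}(d), applied over $V^Q$, the last factor gives $\fr p=\lambda_{\fr p}$ and $\fr h=\lambda_{\fr h}$. It adds no ${<}\lambda_{\fr p}$-sequences, by Easton's lemma. Fact~\ref{old} now gives $\fr g\le\lambda_{\fr g}$ and the two preservation claims. For trivial $Q$ we are done, as $\fr h\le\fr g$.

If $Q$ is a singularizer, then $Q\times\lambda_{\fr p}^{<\lambda_{\fr p}}$ has size ${<}\theta$. So the final model is a $\theta$-cc extension of each $W_\alpha$. It satisfies $\fr b\ge\theta>\lambda_{\fr g}$, and Lemma~\ref{glem} gives $\fr g\ge\lambda_{\fr g}$.
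\end{proof}

\section{Dealing with \texorpdfstring{$\fr h$}{h} without large cardinals}\label{sec:twist}

We now use the layered version, so $\xi=\lambda_{\fr h}$ and $\kappa=\xi^+$. Since $\Gamma\subseteq N^*$, the group $\Gamma$ acts on $B^*$. It is abelian, so each $t\in\Gamma$ preserves each $B^*_\alpha$. The action of $t$ on $B^*_\alpha$ depends only on $t\rest\alpha$.

The plan is to replace the inclusions $B^*_\alpha\subseteq B^*_\beta$ by generically chosen elements of $\Gamma$. Each single level is unchanged, so Lemma~\ref{glem} will still apply. But no level can follow the generic choices at $\xi$ many earlier layers, and this will make $\fr h$ small.

\subsection{A generic coherent sequence}

The next lemma is a form of Todor\v cevi\'c's subadditive function $\rho$. Composing a coherent sequence with a generic function is also his idea \cite{To}.

\begin{lemma}\label{coh}
There are injections $e_\beta:\beta\to\xi$, for $\beta<\kappa$, with the following property. For $\alpha<\beta$, there are fewer than $\xi$ many $\alpha'<\alpha$ with $e_\alpha(\alpha')\ne e_\beta(\alpha')$, and for each of them both values are less than $e_\beta(\alpha)$.
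\end{lemma}

\begin{proof}
We first build sets $F_i(\beta)\subseteq\beta$ of size ${<}\xi$, increasing in $i<\xi$ and with union $\beta$, such that
\[\alpha\in F_i(\beta)\ \Longrightarrow\ F_i(\alpha)=F_i(\beta)\cap\alpha.\]
Given $\beta>0$, take an increasing cofinal sequence $(\beta_\nu)$ in $\beta$ of length at most $\xi$. It has length one if $\beta$ is a successor. Choose $i_\nu\in[\nu,\xi)$ such that $\beta_{\nu'}\in F_{i_\nu}(\beta_\nu)$ for all $\nu'<\nu$. Put
\[F_i(\beta)=\bigcup\{F_i(\beta_\nu)\cup\{\beta_\nu\}:i_\nu\le i\}.\]
There are fewer than $\xi$ sets in this union, and they end-extend one another. So the requirements hold.

For $\alpha<\beta$ let $i$ be least with $\alpha\in F_i(\beta)$, and let $l$ be the order type of $F_i(\beta)\cap\alpha$. Let $e_\beta(\alpha)<\xi$ be the G\"odel code of $(i,l)$. This is injective in $\alpha$. For $i'\ge i$ we have $F_{i'}(\alpha)=F_{i'}(\beta)\cap\alpha$. So $e_\alpha$ and $e_\beta$ agree on $\alpha\setminus F_i(\beta)$. At a point of $\alpha\cap F_i(\beta)$, both code pairs $(i',l')$ with $i'\le i$ and $l'<l$. Such pairs have smaller codes than $(i,l)$.
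\end{proof}

Let $Q_\xi$ consist of pairs $(s,\Psi)$ with $s\in E^{<\xi}$ and $\Psi:E^{<\xi}\to[E]^{<\xi}$. Put $(s',\Psi')\le(s,\Psi)$ if $s'\supseteq s$, $\Psi'$ includes $\Psi$ pointwise, and $s'(\nu)\notin\Psi(s'\rest\nu)$ for $|s|\le\nu<|s'|$. This poset is ${<}\xi$-closed and $\kappa$-cc. It adds a function $f:\xi\to E$ such that, for every such $\Psi\in V$,
\begin{equation}\label{avoid}
f(\nu)\notin\Psi(f\rest\nu)\quad\text{for all large enough }\nu<\xi.
\end{equation}

In $V[f]$ put $f_\beta=f\circ e_\beta$. For $\alpha<\beta$, let $t_{\alpha,\beta}$ be $f_\beta-f_\alpha$ below $\alpha$, and $0$ from $\alpha$ on. By Lemma~\ref{coh}, $t_{\alpha,\beta}$ belongs to the ground model group $\Gamma$, and it is computed from $\alpha$, $\beta$ and $f\rest e_\beta(\alpha)$ by a function in $V$. For $\alpha<\beta<\gamma$, the elements $t_{\alpha,\gamma}$ and $t_{\alpha,\beta}+t_{\beta,\gamma}$ agree below $\alpha$.

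\subsection{The direct limit}

The maps $t_{\alpha,\beta}:B^*_\alpha\to B^*_\beta$ form a commuting system of complete embeddings in $V[f]$. Let $\tilde B$ be its direct limit. Since $Q_\xi$ is $\sigma$-closed, each $B^*_\alpha$ is still ccc and complete. As $\kappa>\aleph_1$ is regular, $\tilde B$ is ccc, and each of its names for a real comes from some $B^*_\alpha$.

Let $G$ be $\tilde B$-generic over $V[f]$. Let $G_\alpha$ be the induced filter on $B^*_\alpha$, and let $W_\alpha=V[G_\alpha]$. For $\alpha<\beta$ and a $B^*_\alpha$-name $\dot x$,
\begin{equation}\label{eval}
\dot x[G_\alpha]=(t_{\alpha,\beta}\dot x)[G_\beta].
\end{equation}
Since $t_{\alpha,\beta}\in V$, we have $W_\alpha=V[G_\beta\cap B^*_\alpha]\subseteq W_\beta$. Every real of $V[f][G]$ lies in some $W_\alpha$.

Moreover, $W_{\alpha+1}$ has a real that is not in $W_\alpha$. To see this, suppose a nonzero $b$ forces $\dot y_{\alpha,0}=\dot x$ for a $B^*_\alpha$-name $\dot x$. The translations in layer $\alpha$ fix $\dot x$, so they move $b$ to $\xi$ many pairwise disjoint elements. This contradicts the ccc.

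\begin{lemma}\label{hsmall}
$V[f][G]\models\fr h\le\xi$.
\end{lemma}

\begin{proof}
We use a theorem of Balcar and Paz\'ak and, independently, Brendle (\cite{BP}; see \cite[\S1]{FKV}): if $M\subseteq M'$ are transitive models with different reals, then $M'$ contains an almost disjoint family that has a member inside each infinite $x\subseteq\omega$ from $M$. For each successor $\alpha<\kappa$, fix in $V$ a $B^*_\alpha$-name $\dot{\mathcal A}_\alpha$ for such a family over $V^{B^*_{\alpha-1}}$.

Identify $2^{<\omega}$ with $\omega$, and let $\dot c_{\alpha,j}=\{\dot y_{\alpha,j}\rest n:n<\omega\}$. For fixed $\alpha$ these sets are almost disjoint. Write $A[c]$ for the image of $c$ under the increasing enumeration of $A$. Let $\phi(a,\mathcal A,c)$ say that $a\subseteq^*A[c]$ for some $A\in\mathcal A$. Then:
\begin{equation}\label{one}
\begin{gathered}
\text{if $a$ is infinite and $\mathcal A$ is almost disjoint,}\\
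\text{then $\phi(a,\mathcal A,c_{\alpha,j})$ holds for at most one $j$.}
\end{gathered}
\end{equation}
Put $\mathcal A_\alpha=\dot{\mathcal A}_\alpha[G_\alpha]$ and $c_\alpha=\dot c_{\alpha,f_{\alpha+1}(\alpha)}[G_{\alpha+1}]$. By \eqref{eval}, for every $\beta>\alpha$,
\begin{equation}\label{coords}
\mathcal A_\alpha=(t_{\alpha,\beta}\dot{\mathcal A}_\alpha)[G_\beta],\qquad c_\alpha=\dot c_{\alpha,f_\beta(\alpha)}[G_\beta].
\end{equation}

Partition the successor ordinals below $\kappa$ into cofinal sets $Z_\iota$, $\iota<\xi$. Let
\[\mathcal D_\iota=\{a\in[\omega]^\omega:\phi(a,\mathcal A_\alpha,c_\alpha)\text{ for some }\alpha\in Z_\iota\}.\]
This set is open. It is dense: given an infinite $x\in W_\beta$ and $\alpha\in Z_\iota$ above $\beta$, some $A\in\mathcal A_\alpha$ is included in $x$, and $A[c_\alpha]\in\mathcal D_\iota$. To see that the $\mathcal D_\iota$ have empty intersection, we show that each infinite $a$ satisfies $\phi(a,\mathcal A_\alpha,c_\alpha)$ for fewer than $\xi$ many $\alpha$. Write $a=\dot a[G_\beta]$, where $\dot a\in V$ is a $B^*_\beta$-name for an infinite set.

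First let $\alpha\ge\beta$. By \eqref{eval}, $a$ and $\mathcal A_\alpha$ are the $G_{\alpha+1}$-values of $B^*_\alpha$-names $\dot a'$ and $\dot{\mathcal A}'$. The Boolean values $\|\phi(\dot a',\dot{\mathcal A}',\dot c_{\alpha,j})\|$, for $j\in E$, are pairwise disjoint by \eqref{one}. The translations in layer $\alpha$ permute them transitively. By the ccc they are all $0$, so $\phi(a,\mathcal A_\alpha,c_\alpha)$ fails.

For the $\alpha<\beta$, define a function $\Psi$ in $V$. Suppose $s\in E^{<\xi}$ has length $e_\beta(\alpha)$ for a successor $\alpha<\beta$. Let $t\in\Gamma$ be the value that $t_{\alpha,\beta}$ takes if $s\subseteq f$, and put
\[\Psi(s)=\{j\in E:\|\phi(\dot a,t\dot{\mathcal A}_\alpha,\dot c_{\alpha,j})\|\ne0\}.\]
For other $s$ put $\Psi(s)=\emptyset$. By \eqref{one} and the ccc, $\Psi(s)$ is countable. If $\phi(a,\mathcal A_\alpha,c_\alpha)$ holds and $\nu=e_\beta(\alpha)$, then \eqref{coords} gives $f(\nu)=f_\beta(\alpha)\in\Psi(f\rest\nu)$. By \eqref{avoid} and the injectivity of $e_\beta$, this happens for fewer than $\xi$ many $\alpha$.
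\end{proof}

\begin{lemma}\label{same}
For $\fr m$-like $\fr x$, the value $\min\{\fr x,\xi\}$ is the same in $V[f][G]$ as in $V^{B^*}$. In particular, $V[f][G]\models\fr p=\fr h=\xi$.
\end{lemma}

\begin{proof}
Over $V[f]$, collapse $\kappa$ to $\xi$ with ${<}\xi$-closed forcing, and call the result $V'$. In $V'$ take a continuous increasing cofinal sequence $(\beta_i)_{i<\xi}$ in $\kappa$ with $\beta_0=0$. Let $u:\kappa\to E$ agree with $f_{\beta_{i+1}}$ on $[\beta_i,\beta_{i+1})$. For each $\beta<\kappa$, the function $u_\beta=u\rest\beta-f_\beta$ is nonzero at fewer than $\xi$ points. Extended by zeros, it is thus an element of $\Gamma$.

For $\alpha<\beta$, the elements $u_\beta+t_{\alpha,\beta}$ and $u_\alpha$ agree below $\alpha$. So the automorphisms $u_\beta$ of $B^*_\beta$ induce an isomorphism from $\tilde B$ onto $B^*$ in $V'$. By Easton's lemma, the extension of $V'$ by this algebra has no new ${<}\xi$-sequences over either $V^{B^*}$ or $V[f]^{\tilde B}$. Now apply Fact~\ref{old}(a). The last claim follows from Corollary~\ref{star} and Lemma~\ref{hsmall}.
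\end{proof}

\section{The main theorems}\label{sec:main}

\begin{theorem}\label{main}
Under Assumption~\ref{asm}, suppose that one of the following holds:
\begin{enumerate}
\item[(A)] $\lambda_{\fr h}^+=\lambda_{\fr g}=\lambda_{\fr s}<\lambda_{\fr b}$;
\item[(B)] $\lambda_{\fr h}=\lambda_{\fr g}$;
\item[(C)] $\aleph_1<\lambda_{\fr h}<\lambda_{\fr g}$, and there is a singularizer of size ${<}\lambda_{\fr s}$.
\end{enumerate}
Then a cardinal preserving poset forces $\fr m_k=\aleph_1$, $\fr m_{k+1}=\lambda_{\fr m}$, and $\fr x=\lambda_{\fr x}$ for each $\fr x$ among
\begin{gather*}
\fr p,\ \fr h,\ \fr g,\ \fr s,\ \addN,\ \covN,\ \fr b,\ \fr e,\ \nonM,\\
\covM,\ \fr d,\ \nonN,\ \cofN,\ \fr r,\ \fr c.
\end{gather*}
In cases \textup{(A)} and \textup{(B)} the poset preserves cofinalities.
\end{theorem}

Cases (A) and (B) need no large cardinals, and each allows sixteen different values. Case (C) allows seventeen.

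\begin{proof}
In all cases it is enough to control the Martin numbers up to $\lambda_{\fr p}$, since they are at most $\fr p$.

\emph{Cases \textup{(B)} and \textup{(C)}.} Take the plain version of $B^*$, built with $\lambda_{\fr c}^+$ in place of $\lambda_{\fr c}$. By Corollary~\ref{star}, Lemma~\ref{box} applies to it with $\theta=\lambda_{\fr s}$ and $\mu=\lambda_{\fr c}$.

\emph{Case \textup{(A)}.} Take the layered version, and force with
\[Q_\xi*\bigl(\tilde B\times\lambda_{\fr p}^{<\lambda_{\fr p}}\bigr).\]
This poset is $\kappa$-cc and preserves cofinalities. The final model has the same reals as $V[f][G]$. Each $B^*_\alpha$ embeds completely into the completion of this poset, so the final model is a $\kappa$-cc extension of each $W_\alpha$. It satisfies the following.
\begin{itemize}
\item $\fr p=\lambda_{\fr p}$ and $\fr h=\xi$, by Lemma~\ref{same} and Fact~\ref{old}(d).
\item The Martin numbers have the stated values, by Corollary~\ref{star}, Lemma~\ref{same} and Fact~\ref{old}(a).
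\item The $\Gamma$-fixed witnesses of Corollary~\ref{star} are still witnesses. By \eqref{eval}, each of these names has the same value under every $G_\beta$. Every real is the $G_\beta$-value of some $B^*_\beta$-name, and the defining properties of the witnesses apply to that name. The index sets remain directed by the $\kappa$-cc. This gives the values of $\fr e$ and of the entries of Cicho\'n's diagram below $\fr c$. It also gives $\fr s\le\kappa$ and $\fr r\ge\lambda_{\fr r}$.
\item $\fr r\le\lambda_{\fr r}$. Each $W_\alpha$ has a family of size ${\le}\lambda_{\fr r}$ witnessing $\fr r\le\lambda_{\fr r}$ there, and the union of these $\kappa$ families is a witness in the final model.
\item $\fr c=\lambda_{\fr c}$, because $|\tilde B|=\lambda_{\fr c}=\lambda_{\fr c}^{\aleph_0}$ and $W_0$ already has $\lambda_{\fr c}$ reals.
\item $\fr g\le\kappa$, by Fact~\ref{old}(c).
\item $\fr g\ge\kappa$ and $\fr s\ge\kappa$, by Lemma~\ref{glem} with $\theta=\kappa$, since $\fr b=\lambda_{\fr b}>\kappa$.\qedhere
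\end{itemize}
\end{proof}

The method of Section~\ref{sec:sing} needs no automorphisms, so it also applies to the original construction of \cite{GKMS1}.

\begin{theorem}\label{mainm}
Under Assumption~\ref{asm}, suppose that $\aleph_1<\lambda_{\fr h}<\lambda_{\fr g}$, that $\lambda_{\fr s}=\lambda_{\addN}$, and that there is a singularizer of size ${<}\lambda_{\addN}$. Then a cardinal preserving poset forces
\[\fr m=\lambda_{\fr m},\qquad\fr p=\lambda_{\fr p},\qquad\fr h=\lambda_{\fr h},\qquad\fr g=\lambda_{\fr g},\]
and gives the entries of Cicho\'n's diagram their prescribed values. Either of the other two options for the Martin numbers in \cite[Thm.~7.4]{GKMS1} may replace $\fr m=\lambda_{\fr m}$.
\end{theorem}

\begin{proof}
By \cite[Cor.~6.5]{GKMS1}, there is a ccc poset that forces the chosen Martin numbers, $\fr p=\lambda_{\addN}$, $\fr c=\lambda_{\fr c}^+$, and strong witnesses for the other prescribed values in Cicho\'n's diagram. Apply Lemma~\ref{box} with $\theta=\lambda_{\addN}$ and $\mu=\lambda_{\fr c}$.
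\end{proof}

\subsection*{What remains open}

The main remaining step towards the goal of \cite{GKMS3} is to give $\fr a$, $\fr u$ and $\fr i$ values of their own. We also do not know whether the large cardinal can be removed from Theorem~\ref{main}(C) or from Theorem~\ref{mainm}. Our construction without large cardinals gives $\fr h<\fr g$ only with $\fr m=\aleph_1$ and $\fr s=\fr g=\fr h^+$.

\end{document}
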